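# Minimax Sparse Sliced Inverse Regression Via Slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a multiple index model with $n$ observations, $p$ predictors of which $s$ are active, $d$ indices, and generalized signal-to-noise ratio $\lambda$. The Lasso-SIR method of Lin, Zhao and Liu estimates the central space with squared error $s\log(p)/(n\lambda)$. This guarantee needs $p=o(n^2\lambda^2)$, a bounded $d$, and signal eigenvalues of comparable size. We remove all three requirements and determine the minimax risk. If $K\lesssim n/\log n$ slices resolve the central curve, the risk is of order
$$\frac{s\{d+\log(ep/s)\}}{n\lambda}\Big(1+\frac{K}{n\lambda}\Big)$$
whenever this quantity is below one. The result holds for an unknown covariance matrix and, up to constant factors, for every feasible $\lambda$. Convex programs that know neither $s$ nor $\lambda$ attain the rate when $K\lesssim d+\log(ep/s)$ or $K\lesssim n\lambda/s$. For much larger $K$, the problem contains sparse PCA.

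## 1. Introduction

Sliced inverse regression (SIR; Li, 1991) estimates the central space $col(B)$ in the model
$$y=f(B^\top x,\epsilon),\tag{1}$$
where $B$ is a $p\times d$ matrix, $f$ is unknown, and $\epsilon$ is independent of $x$. We assume that $B$ has at most $s$ nonzero rows. The signal strength is measured by a lower bound $\lambda$ on the $d$-th eigenvalue of $\Lambda=var(E[x|y])$.

Lin, Zhao and Liu (2019) proved that Lasso-SIR has squared error $O(s\log(p)/(n\lambda))$ if $n\lambda=p^\alpha$ for some $\alpha>1/2$. They also took $d$ and the ratio $\lambda_1(\Lambda)/\lambda_d(\Lambda)$ to be bounded. They suggested that, without the condition on $\alpha$, any method would need further sparsity in $\Lambda$ or in the covariance of $x$. We show that a convex program attains the optimal rate without any of these assumptions, and we identify that rate as a function of all the parameters.

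**The main idea.** Lasso-SIR computes eigenvectors before it uses sparsity, so noise of size $\sqrt p/n$ has to be smaller than $\lambda$. We reverse the order. We first regress all slice indicators on $x$ with a penalty on rows, and then take singular vectors. Conditionally on the indices $B^\top x_i$ and the responses, this is exactly a sparse linear model with a Gaussian score, whatever $f$ is. For the lower bound, we split a Gaussian noise term into many exchangeable pieces. This controls the Kullback–Leibler divergence without any calculation involving the link function.

**Connection to other work.** Lin, Li, Huang and Liu (2021) obtained the upper bound $s\{d+\log(ep/s)\}/(n\lambda)$ by searching over all supports, and proved it optimal in special cases. The closest work is Huang, Tian and Lin (2023, Theorem 9). They established this minimax rate for growing $d$ when the eigenvalue ratio is bounded, $\lambda\lesssim d^{-8.1}$, and $d^2\{d+\log(nd)\}\lesssim n\lambda<e^s$. Their estimator also searches over supports. Our results remove these restrictions and the search.

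Tractable methods for very large $p$ were given by Tan et al. (2018), Tan, Shi and Yu (2020), Zhang, Wu and Chen (2023), and Zeng, Mai and Zhang (2024). The first three need a sample size at least quadratic in $s$. To our knowledge, none gives the sharp joint dependence on $d$ and $\lambda$. The dependence on $K$ also appears to be new, although it parallels rates for sparse PCA and matrix denoising (Cai, Ma and Wu, 2013; Cai and Zhang, 2018).

Several ingredients are borrowed.

- Penalized least squares for index models was studied by Plan and Vershynin (2016), and penalized regression of class indicators by Gaynanova (2020).
- The penalty is group Slope (Brzyski et al., 2019). Its analysis follows Bellec, Lecué and Tsybakov (2018).
- Refitting on estimated scores follows Gao, Ma and Zhou (2017).
- The local parametrization in the lower bound follows Vu and Lei (2013). The first of our two hard responses is essentially that of Huang, Tian and Lin (2023).

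Section 2 describes the estimators, Section 3 states the results, and Section 4 discusses what remains open. All proofs are in the appendix.

## 2. Sparse SIR for High Dimensional Data

***Notations.*** The design matrix $X$ is $n\times p$, with $n\ge2$. We write $P_V$ for the projection onto $col(V)$, $\sigma_d$ for the $d$-th singular value, $\|\cdot\|$ for the operator norm, and $|\cdot|$ for the Euclidean norm. The row norms of a matrix $\Theta$, in decreasing order, are $\|\Theta\|_{(1)},\dots,\|\Theta\|_{(p)}$. Put
$$L_j=\log(ep/j),\qquad L=L_s,\qquad \mathcal E=s(d+L),\qquad r(K)=\frac{\mathcal E}{n\lambda}\Big(1+\frac K{n\lambda}\Big).$$
The loss is $\mathcal D(\widehat B)=\|P_{\widehat B}-P_B\|_F^2\le2d$, and $d$ is known.

***Slicing.*** The response has a continuous distribution; otherwise ties are broken at random. We use a pilot sample and one or two further samples, each of size $n$. This splitting affects only constants.

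The pilot order statistics of ranks $\lfloor hn/H\rfloor$, $1\le h<H$, cut the line into slices $Q_1,\dots,Q_H$. In a further sample, let $N_h$ be the number of responses in $Q_h$. Define the $n\times H$ matrix
$$Y_{ih}=\frac{n}{N_h\sqrt H}\,1(y_i\in Q_h).$$
If some $N_h<2$, the estimators below are defined arbitrarily.

***The Slope-SIR algorithm.*** For a response matrix $Y$ with $q$ columns, let $\mathrm{Slope}(X,Y)$ be a minimizer of the convex function
$$\frac1{2n}\|Y-X\Theta\|_F^2+\frac a{\sqrt n}\|\Theta\|_*,\qquad \|\Theta\|_*=\sum_{j=1}^p\omega_j\|\Theta\|_{(j)},\quad \omega_j=\sqrt{q+L_j}.$$
The constant $a$ is sufficiently large, depending only on an upper bound for the eigenvalues of $var(x)$.

**Algorithm 1 (Slope-SIR).**
1. Compute $\widehat\Theta=\mathrm{Slope}(X,Y)$.
2. Let $\widehat B$ consist of the top $d$ left singular vectors of $\widehat\Theta$.

**Algorithm 2 (Refitted Slope-SIR).**
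1. Let $\widehat G\in\mathbb R^{H\times d}$ consist of the top $d$ right singular vectors of $\widehat\Theta$.
2. Form $(X',Y')$ from a new sample, using the same slices.
3. Let $\widehat B'$ consist of the $d$ left singular vectors of $\mathrm{Slope}(X',Y'\widehat G)$.

***An estimator for very many slices.*** Define the $n\times n$ matrix $\Pi$ by $\Pi_{ij}=n/\{HN_h(N_h-1)\}$ if $i\ne j$ and $y_i,y_j\in Q_h$, and $\Pi_{ij}=0$ otherwise. Let
$$\widetilde B\in\arg\max\big\{tr(V^\top X^\top\Pi XV):\ V^\top X^\top XV=nI_d,\ V\text{ has at most }s\text{ nonzero rows}\big\}.\tag2$$
This is the exhaustive sparse SIR estimator (see Tan, Shi and Yu, 2020) with the diagonal terms deleted, a device familiar from spectral methods. We use it only to determine the minimax rate.

## 3. Optimality of Slope-SIR

Fix $0<C_{\min}\le1\le C_{\max}$. Let $\mathfrak M(p,s,d,\lambda,K)$ be the class of models (1), with $B$ of rank $d$ having at most $s$ nonzero rows, that satisfy the following conditions.

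- **A1)** $x\sim N(0,\Sigma)$, with $C_{\min}I\preceq\Sigma\preceq C_{\max}I$.
- **A2)** $\lambda_d(\Lambda)\ge\lambda$.
- **A3)** Some partition $\mathcal P$ of the line into intervals, each of probability at least $1/K$, satisfies $var(E[x|\mathcal P(y)])\succeq\Lambda/2$. Here $\mathcal P(y)$ is the interval containing $y$.

Condition A2 puts no upper bound on $\lambda_1(\Lambda)/\lambda$. Condition A3 concerns a single unknown partition. By the law of total variance, it follows from the sliced stability condition of Lin, Zhao and Liu (2019), with a constant $K$. It also follows from the weak $(K,2)$-sliced stability condition of Huang, Tian and Lin (2023).

Throughout, $c$ and $C$ are positive constants depending only on $C_{\min}$, $C_{\max}$ and $a$. The constants $c_0$ and $C_0$ are of the same kind, and are sufficiently small and sufficiently large, respectively.

**Theorem 1 (Slope-SIR).** *Assume A1–A3, $H\ge32K$, and $n\ge C_0\{s(H+L)+H\log n\}$.*

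*(i) The output of Algorithm 1 satisfies*
$$E\,\mathcal D(\widehat B)\le C\,\frac{s(H+L)}{n\lambda}.$$
*For every $t>0$, with probability at least $1-2e^{-t}-Ce^{-cn/H}$,*
$$\mathcal D(\widehat B)\le C\,\frac{s(H+L)+(dH+t)\log H}{n\lambda}.$$

*(ii) If also $n\lambda\ge C_0s(H+L)$, then $E\,\mathcal D(\widehat B')\le C\mathcal E/(n\lambda)$.*

**Remark 1.** In the setting of Lin, Zhao and Liu (2019), $H$ is a constant and $s\log(p)/(n\lambda)$ is small. Taking $t=\log p$ gives
$$\|P_{\widehat B}-P_B\|_F\le C\sqrt{\frac{s\log(ep/s)}{n\lambda}}$$
with probability at least $1-Cp^{-c}$, where the constants may now depend on $H$. This is the conclusion of their Theorems 1 and 2, with a sharper logarithm and without the condition $\alpha>1/2$.

**Theorem 2 (Many slices).** *Assume A1–A3, $H\ge32K$, $n\ge C_0H\log n$, and $r(H)\le c_0$. Then the estimator (2) satisfies $E\,\mathcal D(\widetilde B)\le Cr(H)$.*

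Let $R^*$ be the minimax value of $E\,\mathcal D$ over $\mathfrak M(p,s,d,\lambda,K)$, based on $n$ observations.

**Theorem 3 (Lower bound).** *Assume that*
$$2d\le s\le p,\qquad K\ge C_0d,\qquad \lambda\le c_0\min\{1,\log(K)/d\}.\tag3$$

*(i) We have $R^*\ge c\min\{d,\mathcal E/(n\lambda)\}$.*

*(ii) If also $n\ge C_0K\log n$ and $\lambda d\le c_0\log(K/d)$, then $R^*\ge c\min\{d,r(K)\}$.*

**Corollary 1 (Minimax rate).** *Under (3) and $n\ge C_0K\log n$,*
$$\min\{1,R^*\}\asymp\min\{1,r(K)\}.$$
*Suppose that $r(K)\le c_0$, and take $H=32K$. Then Algorithm 1 attains this rate if $K=O(d+L)$, and Algorithm 2 attains it if $sK\le c_0n\lambda$.*

**Remark 2 (The range of $K$ and $\lambda$).** Up to constant factors, (3) covers all feasible $K$ and $\lambda$. First, A3 forces $K>d$ by a rank count. Next, normalize $z=B^\top x$ to be standard normal. Jensen's inequality gives $|E[z|y\in I]|^2\le2\log\{1/P(y\in I)\}$ for every interval $I$. Taking traces in A3 yields $d\lambda\le4C_{\max}\log K$. Finally, $\lambda\le C_{\max}$.

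**Remark 3 (The case $K\asymp d$).** Here $n\ge C_0K\log n$ is automatic once $r(K)$ is small, because then $n\gtrsim d^2$. The hard models of Section A.4.2 have equal signal eigenvalues, and their central curve is a step function with $2d$ equally likely steps. Among $H$ balanced slices, those that straddle a jump cover a fraction $O(d/H)$ of each step. These models are therefore weakly sliced stable with $K=O(d)$. Thus the lower bound of Huang, Tian and Lin (2023) extends from $\lambda\lesssim d^{-8.1}$ to $\lambda\lesssim\log(2d)/d$. By their Theorem 2, this is the whole range.

One would like a tractable optimal estimator for every $K$. The next result indicates why this should not be expected.

**Proposition 1.** *Let $K\ge C_0$, $n\ge C_0K\log n$, $n\lambda^2\le c_0$, and $n\lambda\le c_0K$. There are $M\asymp K$ and $\vartheta\asymp n\lambda/K$ with the following property. Suppose that an estimator has risk at most $\varepsilon$ over $\mathfrak M(p,s,1,\lambda,K)$. After a randomized polynomial-time preprocessing, it estimates any $s$-sparse unit vector $v$ from $M$ draws of $N(0,I+\vartheta vv^\top)$, with loss at most $4\varepsilon$ with probability at least $1/3$.*

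Under the planted clique conjecture, sparse PCA is hard in parameter ranges where $\sqrt{s\log(p)/M}\ll\vartheta\ll s/\sqrt M$ (Gao, Ma and Zhou, 2017; Brennan, Bresler and Huleihel, 2018). In Proposition 1 this corresponds to $\sqrt{sK\log p}\ll n\lambda\ll s\sqrt K$, where $r(K)\to0$. None of our proofs uses the conjecture.

## 4. Discussion

For a bounded number of slices, and more generally for $K=O(d+L)$, sparse SIR with a Gaussian design has no gap between statistical and computational rates. For larger $K$ the usual rate remains correct up to $K\asymp n\lambda$, after which it deteriorates by the factor $K/(n\lambda)$.

Several questions remain open.

- We have not located the computational threshold between $n\lambda\asymp s\sqrt K$ and $n\lambda\asymp sK$.
- Corollary 1 does not cover $K\gg n/\log n$.
- When $r(K)\gg1$, Corollary 1 shows that consistency is impossible but does not give the exact order of the risk.

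The proofs use the normality of $x$. Our guarantees are for the estimators of Section 2, not for the unmodified Lasso-SIR.

## Appendix A. Proofs

Normalize $B^\top\Sigma B=I_d$, so that the singular values of $B$ lie in $[C_{\max}^{-1/2},C_{\min}^{-1/2}]$. Put $z=B^\top x$ and $w=x-\Sigma Bz$. Then $w$ is Gaussian, is independent of $(z,y)$, and has covariance $\Sigma_w\preceq C_{\max}I$. In matrix form,
$$X=ZB^\top\Sigma+W,\qquad XB=Z,\qquad WB=0.$$
Write $S=Z^\top Z/n$ and $P^\perp=I-P_Z$. Since $E[x|y]=\Sigma BE[z|y]$, condition A3 holds for $z$, and $var(E[z|y])\succeq(\lambda/C_{\max})I_d$.

In the bounds on expected loss we may discard events of probability at most $Cs/(n\lambda)$, because $\mathcal D\le2d$.

### A.1 Assistant Lemmas

#### A.1.1 Standard inequalities

**(F1)** Let $N$ be a centered Gaussian $p\times q$ matrix whose entries have joint covariance at most $\sigma^2I$. A 1-Lipschitz function of $N$ exceeds its mean, or its median, by $\sigma u$ with probability at most $e^{-u^2/2}$. By a union bound, with probability at least $1-e^{-t}$, every submatrix formed by $j$ rows has squared Frobenius norm at most $C\sigma^2\{j(q+L_j)+t\}$.

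**(F2)** The singular values of a standard Gaussian $n\times j$ matrix differ from $\sqrt n$ by at most $\sqrt j+u$, with probability at least $1-2e^{-u^2/2}$.

**(F3)** (Hanson–Wright.) For a standard Gaussian vector $\xi$, we have $|\xi^\top A\xi-trA|\le C(\|A\|_F\sqrt t+\|A\|t)$ with probability at least $1-2e^{-t}$.

#### A.1.2 The slices

Let $\pi_h=P(y\in Q_h)$, computed given the pilot sample. Let $\Omega$ be the event that, for all $h$,
$$\frac1{2H}\le\pi_h\le\frac2H,\qquad \frac n{4H}\le N_h\le\frac{4n}H.$$
The $\pi_h$ are spacings of uniform order statistics. Binomial Chernoff bounds therefore give $P(\Omega^c)\le CHe^{-cn/H}$. When $n\ge C_0H\log n$, this is at most $Ce^{-c'n/H}\le C/n$. On $\Omega$ we have $Y^\top Y\preceq4nI$.

Put $\mu_h=E[z|y\in Q_h]$, and define
$$\Psi=H^{-1/2}(\mu_1,\dots,\mu_H),\qquad D=Z^\top Y/n-\Psi,\qquad \lambda_0=\lambda/(16C_{\max}).$$

**Lemma 1.** *Let $H\ge32K$. On $\Omega$, conditionally on the pilot sample and the slice memberships, the following hold.*

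1. *$\Psi\Psi^\top\succeq\lambda_0I_d$.*
2. *$E\exp\langle A,D\rangle\le\exp\{C\|A\|_F^2\log(H)/n\}$ for every fixed $A$.*
3. *$E\|D\|_F^2\le CdH/n$ and $var(\|D\|_F^2)\le Cd^2H/n^2$.*
4. *$Z^\top\Pi Z/n=\Psi\Psi^\top+\Psi D^\top+D\Psi^\top+\Xi$, where $E\|\Xi\|_F^2\le Cd^2H/n^2$.*

*Proof.* Fix a unit vector $v$. Let $m=v^\top E[z|y]$ and $g=E[m|\mathcal P(y)]$, so that $Em^2\le2Eg^2$. Let $\mathcal U$ be the union of the slices that lie inside a single cell of $\mathcal P$.

Each cell $I$ meets at most two slices not contained in it. Hence $P(I\setminus\mathcal U)\le4/H\le P(I)/8$. It follows that $E[g^21_{\mathcal U^c}]\le Eg^2/8$, and
$$E[mg1_{\mathcal U}]\ge Eg^2-(2Eg^2)^{1/2}(Eg^2/8)^{1/2}=Eg^2/2.$$
The function $g1_{\mathcal U}$ is constant on slices. By Cauchy–Schwarz, $\sum_h\pi_h(v^\top\mu_h)^2\ge Eg^2/4\ge Em^2/8$. Since $1/H\ge\pi_h/2$, part 1 follows.

Under the conditioning, the vectors $\xi_i=z_i-\mu_h$, for $y_i\in Q_h$, are independent and centered. Column $h$ of $D$ is $H^{-1/2}\bar\xi_h$, where $\bar\xi_h$ is their mean over slice $h$. We have
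$$P(|v^\top z|>t\mid y\in Q_h)\le4He^{-t^2/2}.$$
So $v^\top\xi_i$ is sub-Gaussian with variance proxy $C\log H$. Since $HN_h\ge n/4$, part 2 follows.

Let $b_h^2=E[|z|^4\mid y\in Q_h]$. Then $\sum_hb_h^2\le2HE|z|^4\le6Hd^2$. Also $E|\bar\xi_h|^2\le b_h/N_h$ and $E|\bar\xi_h|^4\le Cb_h^2/N_h^2$. Summing over the independent columns gives part 3.

Finally, the identity in part 4 holds with
$$\Xi=\sum_h\frac1{HN_h(N_h-1)}\sum_{i\ne j:\ y_i,y_j\in Q_h}\xi_i\xi_j^\top .$$
Terms belonging to different unordered pairs are uncorrelated. Hence $E\|\Xi\|_F^2\le C\sum_hb_h^2/n^2$. ∎

#### A.1.3 Restricted eigenvalues

**Lemma 2.** *If $n\ge C_0sL$, there is an event $\mathcal R$ of probability at least $1-Ce^{-cn}$ on which the following hold.*

1. *$I_d/2\preceq S\preceq2I_d$.*
2. *$c|v|^2\le|Xv|^2/n\le C|v|^2$ for every $2s$-sparse $v$.*
3. *$\|X\Delta\|_F\ge c\sqrt n\|\Delta\|_F-C\|\Delta\|_*$ for every matrix $\Delta$ with $p$ rows.*

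*Proof.* Part 1 follows from (F2), since $d\le s$.

Put $u_j=\sqrt n/4+3\sqrt{jL_j}$. By (F2) and a union bound, the following holds with probability at least $1-Ce^{-n/32}$. For every $j$, every submatrix of $j$ columns of $X$ has its singular values between $C_{\min}^{1/2}(\sqrt n-u_j)$ and $C_{\max}^{1/2}(\sqrt n+u_j)$.

Let $k\le p$ be the largest integer with $kL_k\le n/144$. Then $u_k\le\sqrt n/2$ and $k\ge\min(2s,p)$. This proves part 2, and also part 3 if $k=p$.

If $k<p$, then $n\le CkL_k$. Order the rows of $\Delta$ by decreasing norm. Let $\Delta_0$ retain the first $k$ rows. For $m=k,2k,4k,\dots$ with $m<p$, let $\Delta_m$ retain the rows with ranks in $(m,2m]$. Then $\|\Delta_m\|_F\le\sqrt m\|\Delta\|_{(m)}$, so
$$\|X\Delta_m\|_F+\sqrt n\|\Delta_m\|_F\le Cm\sqrt{L_m}\,\|\Delta\|_{(m)}\le C\sum_{m/2<j\le m}\omega_j\|\Delta\|_{(j)}.$$
The right sides add up to at most $C\|\Delta\|_*$. Combine this with $\|X\Delta_0\|_F\ge c\sqrt n\|\Delta_0\|_F$ and the triangle inequality. ∎

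#### A.1.4 An exact linear model

**Lemma 3.** *Let $Y$ be an $n\times q$ matrix that depends only on the responses and on data independent of the sample. Assume $Y^\top Y\preceq4nI$ and $n\ge C_0s(q+L)$, and put $\Theta=BS^{-1}Z^\top Y/n$. There is a random variable $\zeta\ge0$ with $P(\zeta^2>Ct)\le e^{-t}$ for all $t>0$ such that, on $\mathcal R\cap\{\zeta^2\le cn\}$,*
$$\|\mathrm{Slope}(X,Y)-\Theta\|_F^2\le C\{s(q+L)+\zeta^2\}/n.$$

*Proof.* The matrix $\Theta$ has at most $s$ nonzero rows, and $X\Theta=P_ZY$. Therefore
$$N:=n^{-1/2}X^\top(Y-X\Theta)=n^{-1/2}W^\top P^\perp Y.$$
Given $(Z,Y)$, the matrix $N$ is centered Gaussian with covariance at most $4C_{\max}I$. Define
$$\zeta=\sup_{\|\Delta\|_F\le1}\{\langle N,\Delta\rangle-\tfrac a2\|\Delta\|_*\}.$$
Apply (F1) with $t=2j$ for each $j$. With probability at least $1/2$, we get $\|N\|_{(j)}\le a\omega_j/2$ for all $j$, and then $\zeta=0$. So $\zeta$ is a 1-Lipschitz function of $N$ with median zero, and (F1) gives its tail bound.

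Let $\Delta=\mathrm{Slope}(X,Y)-\Theta$. Order the rows by first listing $s$ rows that contain the support of $\Theta$, in decreasing order of their norms in $\Theta$. Then list the others in decreasing order of their norms in $\Delta$. The norm $\|\cdot\|_*$ is a maximum over orderings, so
$$\|\Theta\|_*-\|\Theta+\Delta\|_*\le\sum_{j\le s}\omega_j\|\Delta\|_{(j)}-\sum_{j>s}\omega_j\|\Delta\|_{(j)}\le2\sqrt{2s(q+L)}\,\|\Delta\|_F-\|\Delta\|_*.$$
Here we used $\sum_{j\le s}L_j\le2sL$. The first-order optimality condition is
$$n^{-1/2}\|X\Delta\|_F^2\le\langle N,\Delta\rangle+a(\|\Theta\|_*-\|\Theta+\Delta\|_*).$$
Combining these inequalities gives
$$n^{-1/2}\|X\Delta\|_F^2+\tfrac a2\|\Delta\|_*\le C\{\sqrt{s(q+L)}+\zeta\}\|\Delta\|_F.$$
On the stated event, this makes $\|\Delta\|_*$ a small multiple of $\sqrt n\|\Delta\|_F$. Lemma 2 then gives $\|X\Delta\|_F^2\ge cn\|\Delta\|_F^2$. Substituting into the last display proves the claim. ∎

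#### A.1.5 A perturbation bound

**Lemma 4.** *Let $col(\Theta)=col(B)$, and let $\widehat B$ consist of the top $d$ left singular vectors of a matrix $\widehat\Theta$. Then $\mathcal D(\widehat B)\le8\|\widehat\Theta-\Theta\|_F^2/\sigma_d(\Theta)^2$.*

*Proof.* By the Eckart–Young theorem, $\|(I-P_{\widehat B})\widehat\Theta\|_F\le\|\widehat\Theta-\Theta\|_F$. Hence
$$\sigma_d(\Theta)\|(I-P_{\widehat B})P_B\|_F\le\|(I-P_{\widehat B})\Theta\|_F\le2\|\widehat\Theta-\Theta\|_F.$$
Finally, $\mathcal D(\widehat B)=2\|(I-P_{\widehat B})P_B\|_F^2$. ∎

### A.2 Proof of Theorem 1

Apply Lemma 3 to $Y1_\Omega$, and work on $\Omega\cap\mathcal R\cap\{\zeta^2\le cn\}$. The complement has probability at most $Ce^{-cn/H}$.

Put $\Theta^*=BS^{-1}\Psi$. By Lemma 1, $col(\Theta^*)=col(B)$ and $\sigma_d(\Theta^*)^2\ge c\lambda$. The matrix $\Theta$ of Lemma 3 equals $\Theta^*+BS^{-1}D$. Therefore
$$\|\widehat\Theta-\Theta^*\|_F^2\le C\{s(H+L)+\zeta^2+n\|D\|_F^2\}/n.\tag4$$

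**Part (i).** By Lemma 4, the loss is at most $C/\lambda$ times the right side of (4). The bound in expectation follows from Lemma 1(3) and $d\le s$. Lemma 1(2) and a net of the unit sphere of $\mathbb R^{dH}$ give $n\|D\|_F^2\le C(dH+t)\log H$ with probability at least $1-e^{-t}$. This proves the tail bound.

**Part (ii).** Primes refer to the new sample, for which we impose the corresponding events. For a small constant $c_1$, impose also
$$\zeta^2\le c_1n\lambda,\qquad \|D\|_F^2\le c_1\lambda,\qquad \|D'\|_F^2\le c_1\lambda.$$
Since $n\lambda\ge C_0dH$, Lemma 1(3) and Chebyshev's inequality show that these fail with probability at most
$$e^{-cn\lambda}+Cd^2H/(n\lambda)^2\le Cd/(n\lambda).$$
So their failure can be discarded.

Now (4) gives $\|\widehat\Theta-\Theta^*\|\le\sigma_d(\Theta^*)/4$. By Weyl's inequality,
$$\sigma_d(\Theta^*\widehat G)\ge\sigma_d(\widehat\Theta)-\|\widehat\Theta-\Theta^*\|\ge\sigma_d(\Theta^*)/2.$$
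Thus $\sigma_d(\Psi\widehat G)\ge c\sqrt\lambda$, with $c$ not depending on $c_1$. For small $c_1$, it follows that
$$\Theta'=BS'^{-1}(\Psi+D')\widehat G$$
has column space $col(B)$ and satisfies $\sigma_d(\Theta')^2\ge c\lambda$.

The matrix $\Theta'$ is the target in Lemma 3 for the response $Y'\widehat G$, which has $q=d$ columns. Lemmas 3 and 4 give $\mathcal D(\widehat B')\le C(\mathcal E+\zeta'^2)/(n\lambda)$. Take expectations. ∎

### A.3 Proof of Theorem 2

The assumption $r(H)\le c_0$ implies $n\ge C_0sL$. We work on $\Omega\cap\mathcal R$.

The matrix $\Pi$ is block diagonal, with one block for each slice. Each block has one eigenvalue in $[1/4,4]$, and its other eigenvalues lie in $[-32H/n,0]$. Hence
$$tr\,\Pi=0,\qquad\|\Pi\|\le4,\qquad\|\Pi\|_F^2\le32H,\qquad\Pi^2\preceq4\Pi+160(H/n)I.$$

**Step 1: the basic inequality.** Define
$$Z_0=ZS^{-1/2}/\sqrt n,\qquad U=X\widetilde B/\sqrt n,\qquad T=Z_0^\top\Pi Z_0,\qquad O=Z_0^\top U.$$
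Both $Z_0$ and $U$ have orthonormal columns. Put $F=I-OO^\top$ and $\ell=trF$, so that $0\preceq F\preceq I$.

The matrix $V=\widetilde B-BS^{-1/2}O$ has at most $2s$ nonzero rows and satisfies
$$XV/\sqrt n=P^\perp U=P^\perp WV/\sqrt n.$$
By Lemma 2(2), $V^\top V\preceq C(I-O^\top O)$ and $\sigma_d(\widetilde B)\ge c$. Since $(I-P_B)\widetilde B=(I-P_B)V$, we obtain
$$\mathcal D(\widetilde B)\le C\|V\|_F^2\le C\ell,\qquad\|VV^\top\|_F\le C\sqrt\ell.\tag5$$

The matrix $BS^{-1/2}$ is feasible in (2), so $tr(U^\top\Pi U)\ge trT$. Substitute $U=Z_0O+P^\perp WV/\sqrt n$ and write $\Pi'=P^\perp\Pi P^\perp$. This gives
$$tr(TF)\le\frac2{\sqrt n}\langle W^\top P^\perp\Pi Z_0,VO^\top\rangle+\frac1n\langle W^\top\Pi'W,VV^\top\rangle.\tag6$$

**Step 2: the linear term.** In Steps 2 and 3, moments are conditional on $Z$, the responses and the pilot sample.

The matrix $\Upsilon=4T+200(H/n)I$ is positive definite and dominates $Z_0^\top\Pi^2Z_0$. Hence $W^\top P^\perp\Pi Z_0\Upsilon^{-1/2}$ is Gaussian with covariance at most $C_{\max}I$. Let $\eta_1$ be the largest Frobenius norm of a submatrix formed by at most $2s$ of its rows. By (F1), $E\eta_1^2\le C\mathcal E$.

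Since $O(I-O^\top O)O^\top=F-F^2\preceq F$, we have $\|VO^\top\Upsilon^{1/2}\|_F^2\le C\,tr(\Upsilon F)$. The first term on the right of (6) is therefore at most
$$C\eta_1n^{-1/2}\{4\,tr(TF)+200H\ell/n\}^{1/2}.$$

**Step 3: the quadratic term.** The mean of $W^\top\Pi'W$ is $(tr\,\Pi')\Sigma_w$, and $tr\,\Pi'=-trT\le32dH/n$. Its inner product with $VV^\top$ is at most $CdH\ell/n\le Cd\sqrt{H\ell}$.

Let $\eta_2$ be the supremum of $|\langle W^\top\Pi'W-(tr\,\Pi')\Sigma_w,A\rangle|$ over all $A$ that have rank at most $d$, have unit Frobenius norm, and are supported on a principal submatrix of size at most $2s$. For a fixed $A$, (F3) bounds this quantity by $C(\sqrt{Ht}+t)$ with probability at least $1-2e^{-t}$.

The $m\times m$ matrices of rank at most $d$ and unit Frobenius norm have a $1/2$-net of size $18^{(2m+1)d}$ (Candès and Plan, 2011, Lemma 3.1). A difference of two such matrices splits into two orthogonal matrices of rank at most $d$, in the Frobenius inner product. Hence the supremum of a linear functional is at most four times its maximum on the net. A union bound over nets and supports, involving at most $e^{C\mathcal E}$ matrices, gives
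$$E\eta_2^2\le C(H\mathcal E+\mathcal E^2).$$
By (5), the last term of (6) is at most $C(\eta_2+d\sqrt H)\sqrt\ell/n$. Combining this with Step 2 and solving for $tr(TF)$, we get
$$tr(TF)\le C\eta_1^2/n+C(\eta_1\sqrt H+\eta_2+d\sqrt H)\sqrt\ell/n.\tag7$$

**Step 4: the signal.** Write $\Psi=(\Psi\Psi^\top)^{1/2}G^\top$, where $G$ has $d$ orthonormal columns. By Lemma 1(2) and nets of the unit sphere of $\mathbb R^d$,
$$P(\|DG\|>\sqrt{\lambda_0}/4)\le2\exp(Cd-cn\lambda/\log H).$$
The assumption $r(H)\le c_0$ gives $n\lambda\ge d\sqrt{H/c_0}$. So this probability is at most $C/(n\lambda)$, and the event can be discarded.

On its complement, $|v^\top D\Psi^\top v|\le v^\top\Psi\Psi^\top v/4$ for all $v$. Lemma 1(4) then gives $Z^\top\Pi Z/n\succeq\lambda_0I/2+\Xi$. Since $T=S^{-1/2}(Z^\top\Pi Z/n)S^{-1/2}$ and $\|F\|_F\le\sqrt\ell$,
$$tr(TF)\ge\lambda_0\ell/4-2\|\Xi\|_F\sqrt\ell.$$
Together with (7), this yields
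$$\ell\le C\frac{\eta_1^2}{n\lambda}+C\frac{H\eta_1^2+\eta_2^2+Hd^2+n^2\|\Xi\|_F^2}{(n\lambda)^2}.$$
Take expectations, and use (5) and $d^2\le\mathcal E\le n\lambda$. ∎

### A.4 Proof of Theorem 3

#### A.4.1 Reduction to an information bound

Let $\theta$ be a random parameter. For each $\theta$, suppose that a randomized rule converts $g\in\mathbb R^d$ into a label $k$ from a finite set of integers. Let $\mathbf g$ be an $n\times d$ standard Gaussian matrix independent of $\theta$. Let $\mathbf k$ be the labels obtained by applying the rule independently to its rows, with the same $\theta$. We write $I(\cdot\,;\cdot)$ for mutual information.

**Lemma 5.** *Let $2d\le s\le p$ and $0<\rho^2\le1/2$. Suppose that, for every $\theta$ and $g\sim N(0,I_d)$, each label has probability at least $1/K$ and $\rho^2var(E[g|k])\succeq\lambda I_d$. If $I(\mathbf g;\mathbf k)\le J$, then*
$$R^*\ge cd\min\{1,\mathcal E/(\rho^2J)\}.$$

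*Proof.* **The models.** Let $U$ be a $(p-d)\times d$ matrix with orthonormal columns and at most $m=s-d$ nonzero rows. For $t^2\le1/2$, put
$$B=\begin{pmatrix}\sqrt{1-t^2}\,I_d\\ tU\end{pmatrix},\qquad g=\rho B^\top x+\sqrt{1-\rho^2}\,\xi,\qquad y=k+u/2.$$
Here $x\sim N(0,I_p)$, $\xi\sim N(0,I_d)$ and $u\sim\mathrm{Unif}(0,1)$ are independent, and $k$ is the label of $g$. Since $E[x|y]=\rho BE[g|k]$, this model belongs to $\mathfrak M(p,s,d,\lambda,K)$. The partition in A3 is the partition by labels.

**The divergence.** Split $X=(X_1,X_2)$ after column $d$. Let $P_U$ be the law of $(X_1,\mathbf k,X_2)$, averaged over $\theta$. The matrix $\Gamma_1=X_2U$ is standard Gaussian, so the law of $(X_1,\mathbf k)$ does not depend on $U$. Let $Q$ be the product of this law and the law of $X_2$. Then
$$KL(P_U\|Q)=I(\Gamma_1;X_1,\mathbf k).$$
Put $N=1+\lfloor(1-\rho^2)/(\rho t)^2\rfloor$. By splitting the noise $\xi$, we can write
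$$\mathbf g=\rho\sqrt{1-t^2}\,X_1+\rho t(\Gamma_1+\dots+\Gamma_N)+\Gamma_0.$$
The summands are independent Gaussian matrices, and $\Gamma_1,\dots,\Gamma_N$ are standard. Mutual information is superadditive over independent inputs. By symmetry and data processing,
$$N\,I(\Gamma_1;X_1,\mathbf k)\le I(\Gamma_1,\dots,\Gamma_N;X_1,\mathbf k)=I(\Gamma_1,\dots,\Gamma_N;\mathbf k\mid X_1)\le J.$$
Therefore
$$KL(P_U\|Q)\le2\rho^2t^2J.\tag8$$

**The prior.** We construct a prior on $U$ that gives mass at most $e^{-c\mathcal E}$ to every Frobenius ball of squared radius $d/4$. It suffices to bound $P(\langle U,U_0\rangle\ge d/2)$ for each $U_0$ in the support. We use the better of the following two priors.

First, let the nonzero rows of $U$ be $\Gamma(\Gamma^\top\Gamma)^{-1/2}$, where $\Gamma$ is a standard Gaussian $m\times d$ matrix. By rotation invariance, $E[\Gamma|U]=\beta U$ on these rows, for a scalar $\beta$. Hölder's inequality gives
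$$\beta d=E\,tr(\Gamma^\top\Gamma)^{1/2}\ge\frac{(md)^{3/2}}{\{md(m+d+1)\}^{1/2}}\ge d\sqrt{m/3}.$$
By Jensen's inequality, $\beta\langle U,U_0\rangle$ is sub-Gaussian with variance proxy $d$. The probability in question is thus at most $e^{-md/24}\le e^{-sd/48}$. This suffices if $p<16s$.

Second, suppose $p\ge16s$, and put $b=\lfloor m/d\rfloor$. Take $bd$ disjoint groups of $\nu=\lfloor p/s\rfloor$ rows, and assign $b$ groups to each column. In each group, place the entry $b^{-1/2}$ at a uniformly chosen position. Then $b\langle U,U_0\rangle$ is binomial with parameters $(bd,1/\nu)$. Since $bd\ge s/4$, the probability is at most
$$2^{bd}\nu^{-bd/2}\le\nu^{-bd/4}\le e^{-csL}.$$

**Fano's inequality.** The lower left block of $P_B$ is $t\sqrt{1-t^2}\,U$. Any estimator therefore yields a matrix $\widehat U$ with $\mathcal D\ge t^2\|\widehat U-U\|_F^2/2$. Let $q=P(\|\widehat U-U\|_F^2\le d/4)$. By (8) and Fano's inequality,
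$$q\,c\mathcal E\le2\rho^2t^2J+h(q),$$
where $h$ is the binary entropy. Choose $t^2=\min\{1/2,\ c\mathcal E/(4\rho^2J)\}$. Then $(q-1/2)c\mathcal E\le h(q)$. Since $\mathcal E\ge1$, this keeps $q$ bounded away from one, and the risk is at least $ct^2d$. ∎

#### A.4.2 The largest coordinate

Let $k$ record the position and the sign of the coordinate of $g$ that is largest in absolute value. The $2d$ labels are equally likely, and
$$var(E[g|k])=\mu^2I_d/d,\qquad\mu=E\max_j|g_j|\ge c\sqrt{\log(2d)}.$$
If $\lambda d\le c\log(2d)$, we can take $\rho^2=\lambda d/\mu^2\le1/2$ and $J=n\log(2d)$. Then $\rho^2J\le Cn\lambda d$, and Lemma 5 gives $R^*\ge c\min\{d,\mathcal E/(n\lambda)\}$. This proves part (i) when $K\le d^2$.

#### A.4.3 A random codebook

Now assume $\lambda d\le2c_0\log(K/d)$. This holds in part (ii), and it holds in part (i) when $K>d^2$. Put
$$M=\lfloor K/2\rfloor-1,\qquad\tau=256\lambda,\qquad\rho^2=1/2.$$
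Then $\tau\le1/2$, the ratio $M/d$ is large, and $e^{3\tau d}\le\sqrt{M/d}$.

**The rule.** Draw $\theta_1,\dots,\theta_M$ independently from $N(0,\tau I_d)$, and set $\theta_0=0$. Let $\gamma$ denote the standard Gaussian measure in the relevant dimension. Let $\phi_h$ be the density of $N(\theta_h,(1-\tau)I_d)$ with respect to $\gamma$, and put
$$\bar\phi=\frac1M\sum_{h=1}^M\phi_h,\qquad\delta=\int(\bar\phi-1)^2d\gamma.$$
Gaussian integration gives $E\phi_h(g)=1$ for each $g$, and $E\int\phi_h^2d\gamma=(1-\tau)^{-d}$. Hence
$$E\delta=\{(1-\tau)^{-d}-1\}/M\le2\tau de^{2\tau d}/M.\tag9$$

Given $g$, draw a preliminary label $k^0\in\{0,\dots,M\}$ with probabilities
$$p_h(g)=\frac{\phi_h(g)}{M\max\{\bar\phi(g),2\}}\quad(h\ge1),\qquad p_0(g)=1-\tfrac12\min\{\bar\phi(g),2\}.$$
With probability $1/2$ let $k=k^0$, and otherwise let $k$ be uniform on $\{0,\dots,M\}$. Every value of $k$ has probability at least $1/K$. A value $h\ge1$ has probability at most $1/(2M)$ for $k^0$, and at most $1/M$ for $k$.

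**The signal.** Let $\widehat C=M^{-1}\sum_h\theta_h\theta_h^\top$. Let $\mathcal G$ be the event that
$$\tau I/2\preceq\widehat C\preceq2\tau I,\qquad\max_h|\theta_h|^2\le C\tau(d+\log M),\qquad\delta\le8E\delta.$$
It has probability at least $1/2$. Fix $\theta\in\mathcal G$ and a unit vector $v$. Since $p_h=\frac{\phi_h}{2M}\{1-(\bar\phi-2)_+/\bar\phi\}$,
$$2E[v^\top g\ v^\top\theta_{k^0}]=v^\top\widehat Cv-\frac1M\sum_h\int(v^\top g)(v^\top\theta_h)\frac{(\bar\phi-2)_+}{\bar\phi}\,\phi_h\,d\gamma.$$
By Cauchy–Schwarz and (9), the square of the last term is at most
$$\frac\delta M\sum_h(v^\top\theta_h)^2\{1+(v^\top\theta_h)^2\}\le C\tau^2\frac{(d+\log M)e^{3\tau d}}M\le\frac{\tau^2}{16}.$$
Thus $E[v^\top g\ v^\top\theta_k]\ge v^\top\widehat Cv/8$, while $E(v^\top\theta_k)^2\le v^\top\widehat Cv$. It follows that
$$var(v^\top E[g|k])\ge v^\top\widehat Cv/64\ge2\lambda.$$
So Lemma 5 applies to the prior conditioned on $\mathcal G$.

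Let $J_0=I(\mathbf g;\mathbf k^0)$ under the unconditioned prior. Since $\mathbf g$ is independent of $\theta$, we have $I(\mathbf g;\mathbf k^0\mid1_{\mathcal G})\le J_0+\log2$. By data processing, we may take $J=2J_0+2$ in Lemma 5.

**First information bound.** Let $q_0=1/2$, and $q_h=1/(2M)$ for $h\ge1$. Comparing with the product law $\gamma\otimes q$ and using Jensen's inequality,
$$J_0\le nI(g;k^0|\theta)\le n\log E\int\sum_h\frac{p_h^2}{q_h}\,d\gamma\le n\log\frac{(1-\tau)^{-d}+1+E\delta}2\le2n\tau d.$$
Here we used $p_h\le\phi_h/(2M)$ and $2p_0=(2-\bar\phi)_+$. Lemma 5 now completes part (i). It also gives part (ii) if $M<8n\tau$, since then $r(K)\le C\mathcal E/(n\lambda)$.

**Second information bound.** Assume $M\ge8n\tau$ and $n\ge C_0K\log n$. Let $P$ be the law of $(\mathbf g,\mathbf k^0)$ under the unconditioned prior. Define an auxiliary law $\widetilde P$ with the same prior on $\theta$. Under $\widetilde P$, each label is drawn from $q$. Then $g$ is drawn from $\phi_h\,d\gamma$ if the label is $h\ge1$, and from $\gamma$ if it is $0$.

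For fixed $\theta$ and one observation, the $\chi^2$ divergence of the true law from the auxiliary law is
$$2\int(p_0-\tfrac12)^2d\gamma+\int\frac{(\bar\phi-2)_+^2}{2\bar\phi}\,d\gamma\le\delta.$$
By convexity,
$$KL(P\|\widetilde P)\le nE\delta.\tag{10}$$

Let $P_{\mathbf k}$ and $\widetilde P_{\mathbf k}$ be the conditional laws of $\mathbf g$ given $\mathbf k^0=\mathbf k$. Then $J_0=E\,KL(P_{\mathbf k}\|\gamma)$. Under $\widetilde P_{\mathbf k}$, the columns of $\mathbf g$ are independent $N(0,I+\tau A)$ vectors, where $A_{ij}=1(i\ne j,\ k_i=k_j\ne0)$.

Let $\mathcal A$ be the event that some nonzero label occurs more than $4n/M$ times. A Chernoff bound gives $P(\mathcal A)\le n^{-2}$. Off $\mathcal A$ we have $\|\tau A\|\le1/2$, so
$$\log\int\Big(\frac{d\widetilde P_{\mathbf k}}{d\gamma}\Big)^2d\gamma=-\frac d2\log\det(I-\tau^2A^2)\le d\tau^2\|A\|_F^2.$$
Apply the entropy inequality $E_\nu f\le KL(\nu\|\nu')+\log E_{\nu'}e^f$ with $\nu=P_{\mathbf k}$, $\nu'=\widetilde P_{\mathbf k}$ and $f=\log(d\widetilde P_{\mathbf k}/d\gamma)$. Off $\mathcal A$, this gives
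$$KL(P_{\mathbf k}\|\gamma)\le2KL(P_{\mathbf k}\|\widetilde P_{\mathbf k})+d\tau^2\|A\|_F^2.$$
On $\mathcal A$, use $dP_{\mathbf k}/d\gamma\le1/P(\mathbf k)$. The contribution of $\mathcal A$ to $J_0$ is then at most
$$P(\mathcal A)\log\{(M+1)^n/P(\mathcal A)\}\le C.$$

Moreover, $E\|A\|_F^2\le n^2/(4M)$. By (9),
$$nE\delta\le2n\tau d/\sqrt M\le d+d\tau^2n^2/M.$$
These bounds, (10) and the chain rule give $J\le C\{d+d(n\lambda)^2/K\}$. Since $\mathcal E\ge d$, Lemma 5 yields
$$R^*\ge c\min\{d,\ \mathcal EK/(n\lambda)^2\}.$$
Together with part (i), this proves part (ii). ∎

### A.5 Proof of Corollary 1

If $r(K)$ is below a small constant, apply Theorem 2 with $H=32K$ and samples of size $\lfloor n/2\rfloor$. Otherwise the upper bound is trivial.

For the lower bound, Section A.4.3 covers $K>d^2$, and Theorem 3(i) covers $K\le n\lambda$. In the remaining case $n\lambda<K\le d^2$, we have $\mathcal E/(n\lambda)\ge1$, so Theorem 3(i) gives $R^*\ge c$.

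The claims about the algorithms follow from Theorem 1, applied to samples of size $\lfloor n/3\rfloor$. ∎

### A.6 Proof of Proposition 1

Use the models of Section A.4.3 with $d=1$, index vector $B=v$, and the unconditioned prior. Under the auxiliary law, $x$ given the label $h\ge1$ has distribution $N(\rho\theta_hv,\ I-\rho^2\tau vv^\top)$. Replacing this covariance by $I$ costs at most $C\tau^2$ in Kullback–Leibler divergence per observation.

Let $P^\circ$ be the resulting law of the sample. Under $P^\circ$, the labels are independent draws from $q$, and $x_i\sim N(\rho\theta_{k_i^0}v,I)$. By (9), (10) and Pinsker's inequality, the law of the true sample is within total variation $C(n\lambda/K+n\lambda^2)^{1/2}$ of $P^\circ$.

Put $m=\lceil4n/M\rceil$ and $\vartheta=m\rho^2\tau$. The $M$ given draws can be represented as
$$\xi_h=\sqrt m\,\rho\theta_hv+N(0,I),\qquad h=1,\dots,M.$$
For each $h$, generate independent standard Gaussian vectors $e_1,\dots,e_m$, with mean $\bar e$. Given $\theta_h$, the vectors $\xi_h/\sqrt m+e_i-\bar e$ are independent $N(\rho\theta_hv,I)$. This is a form of Gaussian cloning (Brennan, Bresler and Huleihel, 2018).

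Now draw $n$ labels from $q$. Use these vectors for the nonzero labels, and fresh standard Gaussian vectors for label $0$. This produces $P^\circ$ unless some nonzero label occurs more than $m$ times, which has probability at most $n^{-2}$. Convert the labels to responses as in Sections A.4.1 and A.4.3.

Under the true law, $\theta\in\mathcal G$ with probability at least $1/2$. On that event, Markov's inequality shows that the loss is at most $4\varepsilon$ with probability at least $3/4$. For small $c_0$ and large $C_0$, the total variation error is below $3/8-1/3$. ∎
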